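\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Pc{{\mathcal P}}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Quadratic toric ideals of\\ symmetric edge polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The toric ideal of the symmetric edge polytope of a connected graph is
generated by quadratic binomials if and only if every even cycle of length
at least six has an odd chord and the vertices of every odd hole have a
common neighbor. For chordal graphs this forces a quadratic Gr\"obner basis,
and for suspensions it forces the toric ring to be Koszul. In general,
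quadratic generation, Koszulness and the existence of a quadratic Gr\"obner
basis are three different properties of symmetric edge polytopes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected simple graph on $[n]=\{1,\ldots,n\}$, where $n\ge2$.
Its {\em symmetric edge polytope} $\Pc_G\subset\RR^n$ is the convex hull of
the vectors $\pm({\bf e}_a-{\bf e}_b)$, where $ab$ runs over the edges of $G$.
These polytopes were introduced in \cite{MHNOH}. They are centrally symmetric
normal Gorenstein Fano polytopes, and their facets, triangulations and
$\delta$-vectors have been studied intensively.
See, e.g., \cite{Ferroni, HJM, MMO, OT}.
This paper concerns their defining equations.

Write $K[\Pc_G]$ for the toric ring of $\Pc_G$ over a field $K$ and $I_G$ for
its toric ideal. Each of the following conditions implies the next one:
\begin{enumerate}
\item[(i)] $I_G$ has a quadratic Gr\"obner basis;
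\item[(ii)] $K[\Pc_G]$ is Koszul;
\item[(iii)] $I_G$ is generated by quadratic binomials.
\end{enumerate}
For any family of toric ideals attached to graphs, two basic problems are to
characterize (iii) in terms of the graph and to decide whether the
implications can be reversed. Ohsugi and Hibi \cite{OHquad} solved both for
edge polytopes, and Engstr\"om \cite{Engstrom} solved the first for cut
polytopes.

For symmetric edge polytopes the answer is known when $G$ is bipartite.
In that case $I_G$ is the toric ideal of the centrally symmetric configuration
of the incidence matrix of $G$, and Ohsugi and Hibi \cite{central} showed that
each of (i), (ii) and (iii) holds exactly when every cycle of length $\ge6$
has a chord. For an arbitrary graph, Higashitani, Jochemko and Micha{\l}ek
\cite{HJM} gave a Gr\"obner basis of $I_G$. It contains binomials for all
cycles of $G$ and is usually far from minimal. As far as we know, both problems
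have remained open for nonbipartite graphs.

We solve both of them. We prove that $I_G$ is generated by quadratic binomials
if and only if $G$ satisfies the following two conditions, whose terms are
defined in Section 1:
\begin{enumerate}
\item[(E)] every even cycle of length $\ge6$ has an odd chord;
\item[(O)] every odd hole has a hub.
\end{enumerate}
We also prove that, in contrast to the bipartite case, neither implication can
be reversed. We characterize (i) and (ii) for chordal graphs and (ii) for
suspensions. We do not characterize (i) or (ii) for all graphs.

Section 1 collects the facts we need on graphs, toric ideals and Koszul
algebras. In Section 2 we characterize quadratic generation
(Theorem \ref{main}). In Section 3 we give a squarefree quadratic initial ideal
for every strongly orderable graph (Theorem \ref{Grobner}), and we determine
the suspensions with Koszul toric ring (Theorem \ref{suspension}).
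Section 4 contains two graphs which separate (i), (ii) and (iii)
(Propositions \ref{prism} and \ref{houses}).

\section{Symmetric edge polytopes and Koszul algebras}

Throughout, $K$ is an arbitrary field. Our reference for toric ideals and
Gr\"obner bases is \cite{Sturm}.

\medskip

\noindent
{\bf a) Graphs}

A cycle has at least three vertices, all distinct. A {\em chord} of a cycle is
an edge joining two of its vertices which are not consecutive. Following
\cite{Farber}, we call a chord of an even cycle {\em odd} if its ends divide the
cycle into two paths of odd length. An {\em odd hole} is a chordless cycle of odd
length $\ge5$. A {\em hub} of an odd hole is a vertex adjacent to all of its
vertices. A graph is {\em chordal} if every cycle of length $\ge4$ has a chord.
It is a {\em suspension} if some vertex is adjacent to all the others.

Each edge $ab$ carries two opposite {\em arcs}, $(a,b)$ and $(b,a)$. The arc
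$(a,b)$ has {\em tail} $a$ and {\em head} $b$. We regard directed paths and
directed cycles as sets of arcs. If $A$ is a set of arcs, then $\overline A$
denotes the set of their opposites.

\medskip

\noindent
{\bf b) Toric ideal}

Let $S_G$ be the polynomial ring over $K$ with a variable $z$ and a variable
$x_{ab}$ for each arc $(a,b)$. Define
$\pi:S_G\to K[s,t_1^{\pm1},\ldots,t_n^{\pm1}]$ by
\[
\pi(z)=s,\qquad \pi(x_{ab})=s\,t_a^{-1}t_b .
\]
Then $K[\Pc_G]$ is the image of $\pi$ and $I_G$ is its kernel. The {\em fiber}
of a monomial $u$ is the set of monomials $v$ with $\pi(v)=\pi(u)$.
Comparing tails and heads gives two facts that we use repeatedly.
\begin{enumerate}
\item[(F1)] If $a_1,\ldots,a_k,b_1,\ldots,b_k$ are distinct, then the fiber of
$\prod_i x_{a_ib_i}$ consists of the monomials $\prod_i x_{a_ib_{\sigma(i)}}$,
where $\sigma$ is a permutation such that every $a_ib_{\sigma(i)}$ is an edge.
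\item[(F2)] If $a\ne c$, then the fiber of $x_{ab}x_{bc}$ consists of the
monomials $x_{ay}x_{yc}$, where $y$ is a common neighbor of $a$ and $c$,
together with $zx_{ac}$ if $ac$ is an edge.
\end{enumerate}

For a set $A$ of arcs put $x^A=\prod_{(a,b)\in A}x_{ab}$. Let $C$ be a directed
cycle of length $\ell$, and let $A\subset C$ with $|A|=\lceil \ell/2\rceil$.
Then $I_G$ contains
\[
f_{C,A}=x^A-z^{\varepsilon}x^{\overline{C\setminus A}},
\]
where $\varepsilon=0$ if $\ell$ is even and $\varepsilon=1$ if $\ell$ is odd.

Fix a total order on the edges. Let $<$ be a graded reverse lexicographic order
on $S_G$ in which $z$ is the smallest variable and the variables of a smaller
edge are smaller than those of a larger edge. The next lemma is from
\cite{HJM}. We include its short proof, since condition (R) below is needed in
Section 3.

\begin{Lemma}[\cite{HJM}]
\label{cycles}
The following binomials form a Gr\"obner basis of $I_G$ with respect to $<$,
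and the first monomial of each is its initial monomial:
\begin{itemize}
\item $x_{ab}x_{ba}-z^2$, where $ab$ is an edge;
\item $f_{C,A}$, where $C$ has odd length or $A$ avoids the smallest edge of $C$.
\end{itemize}
\end{Lemma}

\begin{proof}
The assertion on initial monomials follows from the definition of $<$.
For a monomial $u$ and a directed cycle $C$, let $c(u,C)$ be the number of arcs
of $C$ whose variables divide $u$. Then $u$ is divisible by none of the listed
initial monomials if and only if it involves no two opposite arcs and every
directed cycle $C$ satisfies
\begin{enumerate}
\item[(R)] $c(u,C)\le |C|/2$, with equality only if $u$ involves the arc of $C$
on the smallest edge of $C$.
\end{enumerate}

Suppose that two different such monomials $u$ and $v$ lie in one fiber. We may
assume that they are coprime. The arcs of $u$ and the opposites of the arcs of
$v$, counted with multiplicity, form a nonempty directed graph in which each
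vertex has equal indegree and outdegree. It has no two opposite arcs, so it
contains a directed cycle $C$. Every edge of $C$ contributes to $c(u,C)$ or to
$c(v,\overline C)$. By (R) both numbers equal $|C|/2$, so no edge contributes to
both. But by (R) the smallest edge does, a contradiction.
\end{proof}

This initial ideal is squarefree, and the smallest variable corresponds to the
origin. By \cite[Lemma 1.1]{HMOS} we recover the known fact that $\Pc_G$ is a
normal Gorenstein Fano polytope of dimension $n-1$ in the hyperplane where the
coordinates sum to zero. Hence the Hilbert series of $K[\Pc_G]$ is
\[
\frac{\delta_0+\delta_1\lambda+\cdots+\delta_{n-1}\lambda^{n-1}}{(1-\lambda)^n},
\]
where $(\delta_0,\ldots,\delta_{n-1})$ is the $\delta$-vector of $\Pc_G$.
By \cite{Hibi} it satisfies $\delta_i=\delta_{n-1-i}$.

\medskip

\noindent
{\bf c) Koszul algebra}

Let $R$ be a nonnegatively graded commutative $K$-algebra with $R_0=K$ and with
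finite-dimensional homogeneous components. For a graded $R$-module $N$ put
\[
t_i^R(N)=\sup\{\,j \mid \Tor_i^R(N,K)_j\ne0\,\}.
\]
The algebra $R$ is {\em Koszul} if $t_i^R(K)\le i$ for all $i$. It is then
generated in degree one. We use two known results.
\begin{enumerate}
\item[(K1)] If $R$ is Koszul and $R\to R'$ is a graded retraction onto a
subalgebra, then $t_i^R(R')\le i$ for all $i$ \cite[Proposition 1.4]{OHH}.
\item[(K2)] If every cycle of length $\ge6$ of a connected bipartite graph has a
chord, then its edge ring is Koszul \cite{OHbip}. Here the edge ring is generated
by the products $p_ap_b$ over all edges $ab$, with one variable $p_a$ for each
vertex.
\end{enumerate}

The following lemma allows us to cut a semigroup along a hyperplane. Its proof
combines (K1) with the standard degeneration and change of rings arguments.

\begin{Lemma}
\label{cut}
Let $R=K[M]$ be a graded algebra as above, where $M$ is a submonoid of a lattice
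and the elements of $M$ are homogeneous. Let $\varphi:M\to\ZZ$ be additive, and
put $M^{\pm}=\{m\in M \mid \pm\varphi(m)\ge0\}$. If $R^+=K[M^+]$ and
$R^-=K[M^-]$ are Koszul, then so is $R$.
\end{Lemma}

\begin{proof}
Filter $R$ by the spans of the sets $\{m\in M\mid |\varphi(m)|\le p\}$ for
$p\ge0$. The associated graded algebra $D$ has basis $M$. The product of $m$ and
$m'$ in $D$ is their product in $R$ if $\varphi(m)\varphi(m')\ge0$, and is zero
otherwise. The induced filtration of the reduced bar complex of $R$ is finite in
each degree, and its associated graded complex is the reduced bar complex of $D$.
Hence $t_i^R(K)\le t_i^D(K)$, and it suffices to prove that $D$ is Koszul.

Let $N^{\pm}$ be the span of $\{m\in M\mid \pm\varphi(m)>0\}$. These are ideals
of $D$ with $N^+N^-=0$ and $D/N^{\mp}=R^{\pm}$. Moreover $N^\pm$ is the kernel of
the retraction of $R^\pm$ onto $K[M^+\cap M^-]$. Thus (K1) gives
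$t_p^{R^\pm}(N^\pm)\le p+1$.

For a graded $R^\pm$-module $N$ there is a spectral sequence
\[
\Tor_p^{R^\pm}\bigl(N,\Tor_q^D(R^\pm,K)\bigr)\Longrightarrow\Tor^D_{p+q}(N,K).
\]
Since $\Tor_q^D(R^\pm,K)$ is a direct sum of shifted copies of $K$, it yields
\begin{equation}
\label{change}
t_i^D(N)\le\max_{p+q=i}\bigl(t_p^{R^\pm}(N)+t_q^D(R^\pm)\bigr).
\end{equation}
We claim that $t_i^D(R^+)\le i$ and $t_i^D(R^-)\le i$. This is clear for $i=0$.
For $i\ge1$, induction and \eqref{change} give
\[
t_i^D(R^\mp)=t_{i-1}^D(N^\pm)\le\max_{p+q=i-1}(p+1+q)=i .
\]
Now \eqref{change} with $N=K$ shows that $t_i^D(K)\le i$.
\end{proof}

\section{Toric ideals generated by quadratic binomials}

The goal of this section is the following theorem.

\begin{Theorem}
\label{main}
Let $G$ be a connected graph. Then $I_G$ is generated by quadratic binomials if
and only if
\begin{enumerate}
\item[(E)] every even cycle of $G$ of length $\ge6$ has an odd chord, and
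\item[(O)] every odd hole of $G$ has a hub.
\end{enumerate}
\end{Theorem}

\begin{Example}
Let $W_\ell$ be the wheel obtained from a cycle of length $\ell\ge5$ by adding a
vertex adjacent to all of its vertices. An even cycle of length $\ge6$ through
the new vertex has an odd chord at that vertex. Hence $I_{W_\ell}$ is generated
by quadratic binomials exactly when $\ell$ is odd, while the ideal of the cycle
itself never is. So quadratic generation is inherited neither by induced
subgraphs nor by contractions.
\end{Example}

A {\em quadratic move} replaces a quadratic divisor of a monomial by another
monomial in the fiber of that divisor. The ideal $I_G$ is generated by quadratic
binomials if and only if every fiber is connected by quadratic moves.
We need two lemmas on odd holes.

\begin{Lemma}
\label{neighbors}
Suppose that $G$ satisfies {\rm (E)}. Let $C$ be an odd hole of length $2m+1$ and
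let $y$ be a vertex outside $C$.
\begin{enumerate}
\item[(a)] If $y$ is adjacent to two consecutive vertices of $C$, then $y$ has at
least $m+1$ neighbors on $C$.
\item[(b)] If $y$ is adjacent to three consecutive vertices of $C$, then $y$ is a
hub of $C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $C=(v_0,v_1,\ldots,v_{2m})$ with $y$ adjacent to $v_{2m}$ and $v_0$.
We claim that $y$ is adjacent to all of $v_0,v_2,\ldots,v_{2m}$. Otherwise $y$
has neighbors $v_{2i}$ and $v_{2j}$ with $j\ge i+2$ and no neighbor of even index
between them. The cycle $(y,v_{2i},v_{2i+1},\ldots,v_{2j})$ has even length
$\ge6$. Its only possible chords are the edges $yv_r$ with $r$ odd and the edge
$v_0v_{2m}$. None of these is an odd chord, contrary to (E). This proves the claim
and (a).

If $y$ is also adjacent to $v_1$, then the claim for the edge $v_0v_1$ shows that
$y$ is adjacent to $v_1,v_3,\ldots,v_{2m-1}$ as well. This proves (b).
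\end{proof}

\begin{Lemma}
\label{third}
Suppose that $I_G$ is generated by quadratic binomials. Let $C$ be an odd hole and
let $p$ be a vertex of $C$. Then some vertex outside $C$ is adjacent to both
neighbors of $p$ on $C$ and to at least one more vertex of $C$.
\end{Lemma}

\begin{proof}
Write $C=(v_0,\ldots,v_{2m})$ with $v_0=p$, and suppose that there is no such
vertex. For each common neighbor $y$ of $v_{2m}$ and $v_1$, put
\[
u_y=x_{v_{2m}y}\,x_{yv_1}\prod_{i=1}^{m-1}x_{v_{2i}v_{2i+1}} .
\]
Here $y=v_0$ or $y$ lies outside $C$. In both cases $y$ has no neighbor among
$v_2,\ldots,v_{2m-1}$.

Consider the quadratic divisors of $u_y$. Since $v_{2m}v_1$ is not an edge, (F2)
shows that a move on $x_{v_{2m}y}x_{yv_1}$ leads to another $u_{y'}$. Every other
quadratic divisor involves four distinct vertices, so (F1) applies. If it involves
$y$, then a move would require a neighbor of $y$ among $v_2,\ldots,v_{2m-1}$.
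If it is $x_{v_{2i}v_{2i+1}}x_{v_{2j}v_{2j+1}}$ with $i<j$, then a move would
require the chord $v_{2i}v_{2j+1}$. Thus the set of the monomials $u_y$ is closed
under quadratic moves. But their fiber also contains
$z\prod_{i=1}^m x_{v_{2i}v_{2i-1}}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\em Necessity.} Suppose that $I_G$ is generated by quadratic binomials.

Let $(v_1,\ldots,v_{2k})$ be a cycle with $k\ge3$ and no odd chord. The only edges
joining a vertex of odd index to a vertex of even index are those of the cycle.
By (F1) the fiber of $\prod_i x_{v_{2i-1}v_{2i}}$ consists of two coprime monomials
of degree $k$. No quadratic move connects them. This contradiction proves (E).

Suppose that (O) fails. Let $C$ be a shortest odd hole without a hub, and let
$2m+1$ be its length. For each vertex $p$ of $C$ choose a vertex $y_p$ as in Lemma
\ref{third}, and let $N_p$ be the set of its neighbors on $C$. By Lemma
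\ref{neighbors}(b) we have $p\notin N_p$.

We claim that $|N_p|\ge m+1$. The set $N_p$ divides $C$ into at least three paths.
If one of them has length one, then Lemma \ref{neighbors}(a) applies. Otherwise
choose one of odd length. This length is at least $3$ and at most $2m-3$, so the
path forms with $y_p$ an odd hole shorter than $C$. That hole has a hub, which is
adjacent to four consecutive vertices of $C$ and therefore lies outside $C$.
By Lemma \ref{neighbors}(b) it is a hub of $C$. This is impossible, and the claim
follows.

Thus any two of the sets $N_p$ meet, while their total intersection is empty.
Choose a minimal subfamily with empty intersection. It has at least three members.
Take three of them, and let $y_1,y_2,y_3$ be the corresponding vertices outside $C$.
By minimality there are vertices $q_1,q_2,q_3$ of $C$ such that $q_i$ is adjacent
to $y_j$ if and only if $i\ne j$. Then the cycle $(y_1,q_2,y_3,q_1,y_2,q_3)$ has no
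odd chord, contrary to (E). Hence (O) holds.

\smallskip

{\em Sufficiency.} Suppose that (E) and (O) hold. Let $J$ be the ideal generated by
the quadratic binomials of $I_G$, and write $u\sim v$ if $u-v\in J$. The ideals $J$
and $I_G$ agree in degrees $\le2$. Let $k\ge3$, and assume that they agree in degrees
less than $k$. Dividing by a variable, we see that
\begin{enumerate}
\item[$(*)$] two monomials of degree $k$ which lie in one fiber and have a common
variable are equivalent under $\sim$.
\end{enumerate}
By Lemma \ref{cycles} it suffices to show that $f_{C,A}\in J$ whenever $|C|$ is
$2k-1$ or $2k$. Put $B=C\setminus A$, $u=x^A$ and
$v=z^\varepsilon x^{\overline B}$.

\smallskip

\noindent
{\bf Claim.} {\em Let $P$ be a subpath of $C$ with $2\le|P|\le 2k-3$ whose ends are
adjacent in $G$, and suppose that $|A\cap P|>|B\cap P|$. Then $u\sim v$, or $u$ is
equivalent to a monomial divisible by $z$.}

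\smallskip

Let $P$ run from $a$ to $b$, and let $C'$ be the directed cycle $P\cup\{(b,a)\}$.
Since $|A\cap P|\ge|C'|/2$, we can choose $A'\subset A\cap P$ with
$|A'|=\lceil|C'|/2\rceil\le k-1$. Then $f_{C',A'}\in J$, and so
\[
u\sim w:=z^{\varepsilon'}x_{ab}\,x^{\overline{P\setminus A'}}\,x^{A\setminus A'},
\]
where $\varepsilon'\in\{0,1\}$ is the parity of $|C'|$. If $P$ meets $B$, then $w$
and $v$ have a common variable, and $u\sim v$ by $(*)$. Suppose that $P\subset A$.
If $P\ne A'$, then $w$ involves two opposite arcs, whose product can be replaced by
$z^2$. If $P=A'$, then $|P|=2$ and $\varepsilon'=1$. This proves the Claim.

\smallskip

{\em Case 1: $|C|=2k$.} By (E) an odd chord divides $C$ into paths $P_1$ and $P_2$
whose lengths are odd and lie between $3$ and $2k-3$. Since $|A|=|B|$, we may assume
that $|A\cap P_1|>|B\cap P_1|$ and $|B\cap P_2|>|A\cap P_2|$. Apply the Claim to
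$f_{C,A}=u-v$ with $P_1$, and to $f_{\overline C,\overline B}=v-u$ with
$\overline{P_2}$. Either $u\sim v$, or both $u$ and $v$ are equivalent to monomials
divisible by $z$. In the latter case $u\sim v$ by $(*)$.

{\em Case 2: $|C|=2k-1$ and $C$ has a chord.} Since $|A|>|B|$, the Claim applies to
one of the two paths into which the chord divides $C$. As $z$ divides $v$, we get
$u\sim v$ from $(*)$.

{\em Case 3: $C$ is an odd hole.} Let $h$ be a hub of $C$. Since $|A|>|B|>0$, there
are consecutive arcs $(a,b),(b,c),(c,d)$ of $C$ with the first two in $A$ and the third
in $B$. Replace $x_{ab}x_{bc}$ by $x_{ah}x_{hc}$ in $u$, and replace $zx_{dc}$ by
$x_{dh}x_{hc}$ in $v$. These are quadratic moves, and both results are divisible by
$x_{hc}$. Hence $u\sim v$ by $(*)$.
\end{proof}

\section{Quadratic Gr\"obner bases and Koszul toric rings}

We now give two classes of graphs for which quadratic generation has stronger
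consequences:
\begin{itemize}
\item for a chordal graph it implies a squarefree quadratic initial ideal
(Corollary \ref{chordal});
\item for a suspension it implies that the toric ring is Koszul
(Theorem \ref{suspension}).
\end{itemize}

A graph is {\em strongly orderable} \cite{Dragan} if its vertices can be labeled
$1,\ldots,n$ so that the following holds:
\begin{equation}
\label{strong}
i<j,\ \ k<l,\ \ j\ne l,\ \ \text{and $ik$, $il$, $jk$ are edges}
\ \Longrightarrow\ \text{$jl$ is an edge}.
\end{equation}
Given such a labeling, order the edges so that $ab$ is smaller than $cd$ whenever
$a+b>c+d$. Let $<$ be a corresponding reverse lexicographic order, as in Section 1.

\begin{Theorem}
\label{Grobner}
Let $G$ be a connected strongly orderable graph. Then the quadratic binomials in
Lemma \ref{cycles} form a Gr\"obner basis of $I_G$ with respect to $<$.
In particular, $I_G$ has a squarefree quadratic initial ideal.
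\end{Theorem}

\begin{proof}
Let $u$ be a monomial divisible by none of the quadratic initial monomials in Lemma
\ref{cycles}. Then $u$ involves no two opposite arcs, and (R) holds for cycles of
length $3$ and $4$. It suffices to prove (R) for a directed cycle $C$ of length
$\ell\ge5$. We use induction on $\ell$.

Let $i$ be the smallest vertex of $C$, let $k<l$ be its neighbors on $C$, and let $j$
be the other neighbor of $k$ on $C$. By \eqref{strong}, $jl$ is a chord of $C$. It is
smaller than each of the edges $jk$, $ki$ and $il$. Let $P$ be the subpath of $C$ on
these three edges. It runs from $a$ to $b$, where $\{a,b\}=\{j,l\}$. Condition (R) for
the cycle $P\cup\{(b,a)\}$ shows that $u$ involves at most one arc of $P$. The directed
cycle $C'=(C\setminus P)\cup\{(a,b)\}$ has length $\ell-2$, so
\[
c(u,C)\le1+c(u,C')\le \ell/2 .
\]

Suppose that $c(u,C)=\ell/2$. Then $c(u,C')=|C'|/2$ and $x_{ab}$ does not divide $u$.
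By induction $u$ involves the arc of $C'$ on its smallest edge $e$. Hence $e\ne jl$.
Thus $e$ lies on $C$ and is smaller than $jl$, and therefore smaller than the edges of
$P$. So $e$ is the smallest edge of $C$, and (R) holds.
\end{proof}

The bipartite case of the next corollary is the theorem of \cite{central} recalled in
the Introduction.

\begin{Corollary}
\label{chordal}
Let $G$ be a connected graph which is chordal or bipartite. Then each of the conditions
{\rm (i)}, {\rm (ii)} and {\rm (iii)} is equivalent to {\rm (E)}.
\end{Corollary}

\begin{proof}
By Theorems \ref{main} and \ref{Grobner} it is enough to see that (E) makes $G$ strongly
orderable. Call a matrix {\em $\Gamma$-free} if it has no submatrix
$\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$.
By Farber's theorem \cite{Farber}, the vertices of a chordal graph satisfying (E) can be
labeled so that the sum of its adjacency matrix and the identity matrix is $\Gamma$-free.
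For a bipartite graph, (E) says that every cycle of length $\ge6$ has a chord. By
\cite{AF} the rows and columns of its biadjacency matrix can then be ordered so that the
matrix is $\Gamma$-free. In both cases we obtain \eqref{strong}.
\end{proof}

For suspensions we cut $\Pc_G$ along coordinate hyperplanes. Ohsugi and Tsuchiya
\cite{OT} used this decomposition to compute $\delta$-vectors.

\begin{Theorem}
\label{suspension}
Suppose that a vertex $h$ of $G$ is adjacent to all other vertices, and put $H=G-h$.
Then the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $K[\Pc_G]$ is Koszul;
\item[(b)] $I_G$ is generated by quadratic binomials;
\item[(c)] every even cycle of $H$ of length $\ge6$ has an odd chord.
\end{enumerate}
\end{Theorem}

\begin{proof}
Condition (a) always implies (b), and (b) implies (c) by Theorem \ref{main}. Assume (c).
Let $M$ be the monoid of Laurent monomials in $K[\Pc_G]$. For disjoint sets $U$ and $V$ of
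vertices of $H$, let $M_{U,V}\subset M$ consist of the monomials in which the exponent of
$t_a$ is $\le0$ for all $a\in U$ and $\ge0$ for all $a\in V$. We show by descending
induction on $|U\cup V|$ that $K[M_{U,V}]$ is Koszul. The case $U=V=\emptyset$ is (a).

If a vertex $a$ of $H$ lies outside $U\cup V$, then we apply Lemma \ref{cut}, taking for
$\varphi$ the exponent of $t_a$. So assume that $U\cup V$ is the vertex set of $H$.

Put $x_{hh}=z$. Write a given element of $M_{U,V}$ as $\pi(u)$, where the arcs of $u$ have
as few ends in $H$ as possible, counted with multiplicity. If $x_{ab}x_{bc}$ divided $u$ for
a vertex $b$ of $H$, then replacing it by $x_{ah}x_{hc}$ would lower that number. Hence no
vertex of $H$ is both a head and a tail in $u$. By the sign conditions, all tails lie in
$U\cup\{h\}$ and all heads lie in $V\cup\{h\}$. Thus $M_{U,V}$ is generated by those
$\pi(x_{ab})$ with $a\in U\cup\{h\}$ and $b\in V\cup\{h\}$.

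Let $B$ be the bipartite graph with sides $U\cup\{h'\}$ and $V\cup\{h''\}$, in which $h'$
and $h''$ are adjacent to all vertices of the opposite side, and the edges between $U$ and
$V$ are those of $H$. The generators of $M_{U,V}$ correspond to the edges of $B$. Two products
of generators are equal exactly when they have the same degree and use each vertex of $H$
equally often. They then also use $h'$ and $h''$ equally often. Hence $K[M_{U,V}]$ is
isomorphic to the edge ring of $B$.

A cycle of $B$ of length $\ge6$ through $h'$ or $h''$ has a chord at that vertex. Any other
cycle of $B$ of length $\ge6$ is a cycle of $H$ alternating between $U$ and $V$. By (c) it has
an odd chord, which joins $U$ to $V$ and so is an edge of $B$. By (K2), the ring $K[M_{U,V}]$
is Koszul.
\end{proof}

\section{Two graphs which separate the three conditions}

Toric rings which separate (i), (ii) and (iii) go back at least to \cite{OHquad}, and
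Matsuda \cite{Matsuda} found quadratic Gorenstein toric rings that are not Koszul. In this
section we show that both separations occur among symmetric edge polytopes.

First, let $G$ be the {\em prism}. It consists of two triangles $a_1a_2a_3$ and $b_1b_2b_3$
together with the edges $a_1b_1$, $a_2b_2$ and $a_3b_3$.

\begin{Proposition}
\label{prism}
For the prism $G$, the $\delta$-vector of $\Pc_G$ is $(1,13,52,52,13,1)$. The ideal $I_G$ is
generated by quadratic binomials, but $K[\Pc_G]$ is not Koszul.
\end{Proposition}

\begin{proof}
Any five vertices of $G$ contain a triangle, so there is no odd hole. Up to symmetry the only
cycle of length six is $(a_1,a_2,a_3,b_3,b_2,b_1)$, and it has the odd chord $a_2b_2$. By
Theorem \ref{main}, the ideal $I_G$ is generated by quadratic binomials.

The ring $S_G$ has $19$ variables and $190$ quadratic monomials. The fiber of $z^2$ has $10$
elements. The other quadratic fibers with more than one element have exactly two. They are:
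\begin{itemize}
\item $12$ fibers of type (F2), one for each arc on a triangle;
\item $12$ fibers of type (F2), one for each ordered pair of distinct nonadjacent vertices;
\item $6$ fibers of type (F1), two for each of the three cycles of length four.
\end{itemize}
Hence $\dim_K K[\Pc_G]_2=190-9-30=151$. It follows that $\delta_1=19-6=13$ and
$\delta_2=151-6\cdot19+15=52$. The symmetry $\delta_i=\delta_{5-i}$ gives the remaining entries.

If $K[\Pc_G]$ were Koszul, then the usual identity between its Poincar\'e series and its
Hilbert series would give
\[
\sum_{i\ge0}\dim_K\Tor_i^{K[\Pc_G]}(K,K)\,\lambda^i
=\frac{(1+\lambda)^6}{(1-\lambda)\,q(\lambda)},
\]
where
\[
q(\lambda)=1-12\lambda+40\lambda^2-12\lambda^3+\lambda^4
=\lambda^2\bigl((\lambda+\lambda^{-1}-6)^2+2\bigr).
\]
At a root of $q$ the number $\lambda+\lambda^{-1}$ is not real. So $q$ has no real root and no
root on the unit circle. Its roots come in reciprocal pairs, so the series has radius of
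convergence $\rho<1$, and $\rho$ is not a pole. This contradicts Pringsheim's theorem, because
the coefficients are nonnegative.
\end{proof}

Next, let $H$ be the graph with the $13$ vertices $o$ and $a_i,b_i,c_i,d_i$ $(i=1,2,3)$ which
consists of the three pentagons $(o,a_i,b_i,c_i,d_i)$ and the three chords $a_ic_i$. Let $G$ be
obtained from $H$ by adding a vertex $h$ adjacent to all vertices of $H$.

\begin{Proposition}
\label{houses}
For this graph $G$ the ring $K[\Pc_G]$ is Koszul, but $I_G$ has no quadratic Gr\"obner basis with
respect to any monomial order.
\end{Proposition}

\begin{proof}
The graph $H$ has no cycle of length $\ge6$. Hence $K[\Pc_G]$ is Koszul by Theorem
\ref{suspension}.

Suppose that some initial ideal of $I_G$ is generated by quadratic monomials, and call the
monomials outside it {\em standard}. Each fiber contains exactly one standard monomial, and a
monomial is standard if all of its quadratic divisors are. Call a path $(p,q,r)$ of $H$
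{\em forward} if $x_{hp}x_{qr}$ is standard. By (F1) the fiber of this monomial is
$\{x_{hp}x_{qr},\,x_{hr}x_{qp}\}$. So exactly one of $(p,q,r)$ and $(r,q,p)$ is forward.

Let $(w_0,w_1,w_2,w_3,w_4)$ be a path of $H$ such that neither $w_0w_3$ nor $w_1w_4$ is an edge.
We claim that
\begin{equation}
\label{forward}
(w_0,w_1,w_2)\ \text{is forward}\ \Longrightarrow\ (w_2,w_3,w_4)\ \text{is forward}.
\end{equation}
Otherwise both $(w_0,w_1,w_2)$ and $(w_4,w_3,w_2)$ are forward. Consider the monomials
\[
x_{hw_0}\,x_{w_1w_2}\,x_{w_3w_4}
\qquad\text{and}\qquad
x_{hw_4}\,x_{w_3w_2}\,x_{w_1w_0},
\]
which lie in one fiber. In each of them the product of the first two variables is standard. By
(F1) the other two quadratic divisors are alone in their fibers, so they are standard too. Hence
both cubic monomials are standard, which is impossible. This proves \eqref{forward}.

Now consider the following two walks in $H$:
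\begin{gather*}
a_1,b_1,c_1,d_1,\ o,\ a_2,b_2,c_2,d_2,\ o,\ a_3,b_3,c_3,d_3,\ o,\ d_1,c_1,b_1,a_1;\\
c_1,b_1,a_1,\ o,\ a_2,b_2,c_2,d_2,\ o,\ a_3,b_3,c_3,d_3,\ o,\ a_1,b_1,c_1.
\end{gather*}
They have $19$ and $17$ terms. In both, any five consecutive terms are distinct, and any two terms
three steps apart are nonadjacent. So we may apply \eqref{forward} repeatedly, advancing two steps
each time. By the first walk, if $(a_1,b_1,c_1)$ is forward, then so is $(c_1,b_1,a_1)$. The second
walk gives the converse. But exactly one of these two paths is forward, a contradiction.
\end{proof}

\begin{Remark}
Every vertex of the prism is adjacent to $a_1$ or to $b_1$. So the equivalence of (a) and (b) in
Theorem \ref{suspension} does not extend from a dominating vertex to a dominating edge.
\end{Remark}

\end{document}
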